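# Global Solutions of the Eighth-BPS Bubbling Problem near $AdS_5\times S^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy supersymmetric coherent state of $\mathcal N=4$ super Yang–Mills theory is expected to deform $AdS_5\times S^5$ into another smooth spacetime without horizons. If half of the supersymmetry is preserved, these spacetimes are obtained from a linear equation. If one eighth is preserved, they are governed by a fully nonlinear sixth-order equation for a Kähler potential outside an unknown domain in $\mathbb C^3$, and the equation degenerates on the boundary of this domain. Regular solutions have been available only within special ansätze. We prove that every small holomorphic function of three variables determines a global solution of this free boundary problem, and hence a smooth, horizonless, supersymmetric solution of type IIB supergravity asymptotic to $AdS_5\times S^5$. No symmetry of the domain is assumed. The proof identifies the linearized equation with the CR invariant operator of order six on $S^9$ and uses the Nash–Moser theorem.

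## 1. Introduction

Lin, Lunin and Maldacena [19] constructed the half-BPS solutions of type IIB supergravity that are asymptotic to $AdS_5\times S^5$. Each is smooth and is determined by a droplet in the plane. The dual states are built from one of the three complex scalar fields of the gauge theory. The states built holomorphically from all three preserve one eighth of the supersymmetry. Berenstein's matrix model [2] suggests that their coherent superpositions correspond to smooth geometries labelled by holomorphic functions on $\mathbb C^3$; see also [1, 4, 18]. The local form of such geometries has been known since the work of Kim [17] and Gauntlett–Kim–Waldram [11]. Whether the expected family of regular global solutions exists has remained open, even near the vacuum. We construct this family near the vacuum.

Let $K$ be a strictly plurisubharmonic function on an open subset of $\mathbb C^3$. Set $d^c=\operatorname{Im}\partial$, so that $dd^c=i\partial\bar\partial$, and
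$$\omega=i\partial\bar\partial K,\quad h=K_{j\bar k}\,dz^jd\bar z^k,\quad \Delta=K^{j\bar k}\partial_j\partial_{\bar k},\quad f=\log\det(K_{j\bar k}),\quad s=\Delta f .$$
For a function $\phi$, let $\phi''$ be its complex Hessian with one index raised, so that $\operatorname{tr}\phi''=\Delta\phi$. When $s>0$, define $y>0$ by $y^4=2/s$, and consider the ten-dimensional metric and five-form
$$
\begin{gathered}
\mathbf g=-y^2\big(dt-\tfrac12d^cf\big)^2+y^{-2}h+y^2g_{S^3},\\
F_5=(1+*)(\mathrm{vol}_{S^3}\wedge\mathcal F),\qquad 4\mathcal F=\omega+d\big(y^4(dt-\tfrac12d^cf)\big).
\end{gathered}\tag{1.1}
$$
By [17] and [11, §2.2], these fields solve the equations of type IIB supergravity and admit four real Killing spinors, provided that
$$E(K):=\Delta s+\tfrac12\big(s^2-\operatorname{tr}(f'')^2\big)=0. \tag{1.2}$$
The axion–dilaton is constant and the three-forms vanish. The time coordinate of [11] is our $2t$, and the equation is written there as $\Box\,\mathrm{Scal}-\frac12\mathrm{Scal}^2+|\mathrm{Ric}|^2=0$ for the metric $h$. We have $\mathrm{Scal}=-4s$, and that left-hand side equals $-16E(K)$.

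**Problem 1 (Bubbling Problem).** *Find solutions of the form (1.1) that extend smoothly to $\mathbb R\times\mathbb R^4\times S^5$, have neither horizons nor closed causal curves, and approach $AdS_5\times S^5$ at infinity.*

The vacuum is given by $K_0=|z|^2-1-\log|z|^2$ on $|z|>1$. The sphere $S^3$ collapses over the boundary of the unit ball, which plays the role of the droplet. B. Chen et al. [4] found that regularity along a general droplet requires $K$ to be proportional to $y^4$ to leading order, up to a pluriharmonic function. We take that function as the datum.

**Problem 2 (Free Boundary Problem).** *Let $W$ be holomorphic in $\{|z|<r_0\}$. Find a smoothly bounded, strictly pseudoconvex domain $\Omega\Subset\{|z|<r_0\}$ and $K\in C^\infty(\mathbb C^3\setminus\Omega)$ such that $\omega>0$, $s>0$ and (1.2) hold outside $\overline\Omega$, and*
$$K=\operatorname{Re}W+\tfrac12\varrho^2\quad\text{near }\partial\Omega, \tag{1.3}$$
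$$K=|z|^2-\log|z|^2+\mathrm{const}+o(1)\quad\text{as }|z|\to\infty . \tag{1.4}$$
*Here $\varrho$ is some smooth defining function of $\partial\Omega$, positive outside $\overline\Omega$.*

**Main Theorem.** *For every $r_0>1$ there is $\varepsilon>0$ with the following property. If $W$ is holomorphic and $\|W\|:=\sup_{|z|<r_0}|W|<\varepsilon$, then Problem 2 has a solution $(\Omega_W,K_W)$, which depends smoothly on $W$. Moreover:*

*(i) The fields (1.1) solve Problem 1. They and their four Killing spinors are smooth on $\mathbb R\times\mathbb R^4\times S^5$, the form $dt$ is timelike everywhere, and every point is joined to infinity by both future and past directed timelike curves.*

*(ii) There are $a\in\mathbb C^3$ and $c\in\mathbb R$ such that*
$$\partial^k\big(K_W-|z|^2+\log|z-a|^2-c\big)=O(|z|^{-2-k}),\qquad k\ge0 .$$
*In the coordinates $z-a$, the fields (1.1) differ from those of $AdS_5\times S^5$ by $O(|z|^{-2})$, measured in the metric $|z|^2(dt^2+g_{S^3})+|z|^{-2}|dz|^2$.*

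*(iii) Locally in $|z|>1$, we have $K_W=K_0+\operatorname{Re}W(z/|z|^2)+O(\|W\|^2)$. In the direction $\sigma\in S^5$, the boundary $\partial\Omega_W$ lies at*
$$|z|^2=1+\operatorname{Re}\big(\sigma\cdot\partial W(\sigma)\big)+O(\|W\|^2).$$

*(iv) If the Kähler manifolds defined by $W$ and $\widetilde W$ are holomorphically isometric, then $\widetilde W(Uz+b)=W(z)+2\bar b\cdot Uz+\mathrm{const}$ in $\Omega_W$ for some $U\in U(3)$ and $b\in\mathbb C^3$.*

By (iv), the solutions depend on a free holomorphic function of three variables, up to finitely many parameters. The theorem concerns small data. We do not treat large $W$, droplets of other topology, or the identification of the dual states.

There are three difficulties. First, $\omega$ degenerates on $\partial\Omega$, and the individual terms of (1.2) blow up like $\varrho^{-4}$. Second, the equation has order six, so no maximum principle is available to invert its linearization. Third, the linearization is only subelliptic at the boundary, and the directions in which it loses ellipticity move with the free boundary.

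For the first difficulty, we write (1.2) as $i\partial\bar\partial\Xi=0$ with a form $\Xi$ that is smooth up to $\partial\Omega$. For the second, we show that the inversion $z\mapsto z/|z|^2$ turns the linearization at the vacuum into the CR invariant operator of order six on $S^9$ [13, 14], whose eigenvalues are explicit and positive. For the third, we fix the free boundary by a partial hodograph transform and its contact structure by Gray's theorem. All nearby linearizations then belong to one class of operators, for which we prove tame estimates.

We count a normal derivative as two tangential ones at the degenerate boundary, where the solution matches an explicit function up to a quadratic term. This scaling is taken from Daskalopoulos–Hamilton [7] and Chen–Feldman [5]; here one tangential direction must also be counted twice. The use of the Nash–Moser theorem for geometric structures with a contact boundary has precedents in Biquard [3] and Donaldson–Lehmann [8].

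To our knowledge, the regular solutions of Problem 1 known before are those of [19], which involve a function of one complex variable, and the finite-dimensional family of Chong–Lü–Pope [6]. The latter is governed by ordinary differential equations, and its quarter-BPS members were recently studied by series and numerically by Ganchev–Houppe [10]. Gava et al. [12] computed asymptotic expansions under an additional $SU(2)\times U(1)$ symmetry. The expansions near the droplet and near infinity were analyzed separately in [4]. In the quarter-BPS sector, Lunin [21] derived restrictions on the droplets and argued for uniqueness by perturbation theory, Lin [18] described approximate solutions with ripples given by holomorphic polynomials, and Jia–Lin [16] studied the linearized equations.

In §2 we study (1.2) near the droplet, and in §3 we compute the linearization at the vacuum. In §4 Problem 2 is transferred to a fixed domain. The linearized operator is described in §5 and inverted in §6. Main Theorem is proved in §7. The Appendix contains the estimates for radial functions on $\mathbb R^4$ that are used in §4–§6.

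## 2. The Equation near the Boundary of the Droplet

In this section $K$ is any function of the form (1.3) near a strictly pseudoconvex boundary. Set $\alpha=i\partial\varrho\wedge\bar\partial\varrho$ and $\beta=i\partial\bar\partial\varrho$. Omitting wedge signs and using $\alpha^2=0$, we have
$$\omega=\alpha+\varrho\beta,\qquad \omega^2=\varrho(2\alpha+\varrho\beta)\beta,\qquad \omega^3=\varrho^2\Lambda,\quad \Lambda:=(3\alpha+\varrho\beta)\beta^2 . \tag{2.1}$$
By strict pseudoconvexity, $\Lambda>0$ on $\partial\Omega$, and $\omega>0$ for small $\varrho>0$. We call a function or form *regular* if its components are fixed smooth functions of the $6$-jet of $\varrho$, defined for all jets near such a boundary, including those with $\varrho=0$.

### 2.1. Cancellation of the singular terms

**Lemma 2.1.** *We have $f=2\log\varrho+\hat f$ and $\varrho^2s=2+\varrho\hat s$, where $\hat f$ and $\hat s$ are regular. The function $\varrho^2E(K)$ is also regular.*

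*Proof.* The statement on $f$ follows from (2.1). Since $i\partial\bar\partial\log\varrho=\beta/\varrho-\alpha/\varrho^2$,
$$s\,\omega^3=3\,i\partial\bar\partial f\wedge\omega^2=6(\alpha+\varrho\beta)\beta^2+3\varrho\,i\partial\bar\partial\hat f\,(2\alpha+\varrho\beta)\beta .$$
The right-hand side is $2\Lambda$ plus $\varrho$ times a regular form. This gives the statement on $s$.

Let $\Xi=s\,\omega^2-i\partial f\wedge\bar\partial f\wedge\omega$. Then
$$3\,i\partial\bar\partial\,\Xi=3\,i\partial\bar\partial s\wedge\omega^2+3(i\partial\bar\partial f)^2\wedge\omega=E(K)\,\omega^3=\varrho^2E(K)\,\Lambda .$$
By (2.1) and $\partial\varrho\wedge\alpha=\bar\partial\varrho\wedge\alpha=0$, both $s\,\omega^2$ and $i\partial f\wedge\bar\partial f\wedge\omega$ equal $4\alpha\beta/\varrho$ plus a regular form. Hence $\Xi$ is regular. It involves only four derivatives of $\varrho$, so $i\partial\bar\partial\Xi$ is regular too. ∎

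### 2.2. The ten-dimensional fields

The next lemma is the smooth version of the leading-order analysis in [4, §7]. Identify a collar of $\partial\Omega$ with $[0,\delta)\times\partial\Omega$, the first coordinate being $\varrho$. For $\theta\in S^3$, set $Y=\sqrt\varrho\,\theta\in\mathbb R^4$. Smooth tensors on the collar pull back to smooth tensors in $Y$, because $\varrho=|Y|^2$.

**Lemma 2.2.** *The fields (1.1) extend smoothly across $\{Y=0\}$, and $\mathbf g$ is Lorentzian there. If (1.2) holds, the Killing spinors extend as well.*

*Proof.* By Lemma 2.1, $y^2=\mu\varrho$, where $\mu$ is regular and equals $1$ at $\varrho=0$. Thus $\nu=(\mu^{-1}-\mu)/\varrho$ is regular. Set $\vartheta=d^c\varrho$, $\tau=dt-\frac12d^c\hat f$ and $\ell=\varrho_{j\bar k}dz^jd\bar z^k$. Then $h=\frac14d\varrho^2+\vartheta^2+\varrho\ell$ and $dt-\frac12d^cf=\tau-\vartheta/\varrho$. Since $|dY|^2=d\varrho^2/(4\varrho)+\varrho\,g_{S^3}$, we get
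$$\mathbf g=-\mu\varrho\,\tau^2+2\mu\,\tau\vartheta+\mu^{-1}\ell+\mu|dY|^2+\nu\big(\vartheta^2+\tfrac14d\varrho^2\big). \tag{2.2}$$
This tensor is smooth. At $Y=0$ the vector $\partial_t$ is null, and its orthogonal complement is $\ker\vartheta$. On $\ker\vartheta/\mathbb R\partial_t$ the metric is $\ell+|dY|^2$, which is positive definite. Hence $\mathbf g$ is Lorentzian.

Since $\omega=d(\varrho\vartheta)$, we have $4\mathcal F=d\big(\varrho^2(\mu^2\tau+\mu\nu\vartheta)\big)$. The form $\varrho^2\mathrm{vol}_{S^3}$ is the contraction of $d^4Y$ with $Y\cdot\partial_Y$, so it is smooth. Therefore $\mathrm{vol}_{S^3}\wedge\mathcal F$ and $F_5$ are smooth.

The Killing spinors are built from those of $S^3$ and the holomorphic volume form of the base, so they are defined wherever $y>0$. They are parallel for a connection determined by $(\mathbf g,F_5)$, and this connection is smooth across $\{Y=0\}$. Parallel transport along the lines in a fixed $Y$-direction extends them. ∎

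## 3. The Vacuum and Its Linearization

From now on we write
$$R=|z|^2,\quad x=R-1,\quad \sigma=z/|z|,\quad \zeta=z/R,\quad D=R\partial_R,\quad M=\{|z|\ge1\},$$
and $\Delta_z=\sum\partial_j\partial_{\bar j}$. The form $\vartheta_0=d^c\log R$ is the standard contact form of $S^5$, and $T$ denotes its Reeb field.

### 3.1. The linearized equation

When $K$ is varied by $\phi$, the variation of $f$ is $\Delta\phi$, and for fixed $\psi$ the variation of $\psi''$ is $-\phi''\psi''$. Therefore
$$E'(K)\phi=(\Delta+s)\big(\Delta^2\phi-\operatorname{tr}f''\phi''\big)-\operatorname{tr}s''\phi''-\operatorname{tr}f''(\Delta\phi)''+\operatorname{tr}(f'')^2\phi'' . \tag{3.1}$$

Now let $K=K_0=x-\log R$. Then $\varrho_0=\sqrt{2K_0}=x+O(x^2)$ is smooth on $M$. The matrix $(K_{j\bar k})$ has eigenvalue $1$ in the complex radial direction and $x/R$ on its orthogonal complement. In this splitting,
$$f=2\log\frac xR,\quad f''=\frac{2}{x^2}\operatorname{diag}(-1,1,1),\quad s=\frac2{x^2},\quad s''=\frac{4}{x^4}\operatorname{diag}(2x+3,-R,-R).$$
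It follows that $E(K_0)=0$ and $y^2=x$. With $g_{FS}=g_{S^5}-\vartheta_0^2$, the metric (1.1) becomes
$$-R\,dt^2+\frac{dx^2}{4xR}+x\,g_{S^3}+g_{FS}+(\vartheta_0+dt)^2 .$$
This is $AdS_5\times S^5$ in coordinates rotating along the Hopf fibres.

Write $\Delta=\Delta_r+\Delta_h$, where $\Delta_r\phi$ is the radial entry of $\phi''$. Then (3.1) reads
$$E'(K_0)\phi=\Delta^3\phi+\frac4{x^2}\Delta_r\Delta\phi-2\Delta\Big(\frac{\Delta_h\phi-\Delta_r\phi}{x^2}\Big)+\frac4{x^4}\big(R\Delta_h\phi-(2R-1)\Delta_r\phi\big). \tag{3.2}$$

Let $\eta(\sigma)$ be a spherical harmonic of bidegree $(j,k)$. Set $m=(j-k)/2$, $\lambda=jk+j+k$, and
$$G(a)=a^2-m^2,\qquad B(a)=2a-\lambda,\qquad F(a)=G(a)+B(a).$$
On $R^a\eta$, the operators $\sum z^p\bar z^q\partial_p\partial_{\bar q}$ and $R\Delta_z$ act by $G(a)$ and $F(a)$. Hence, on products of $\eta$ with radial functions,
$$\Delta_r=R^{-1}G(D),\qquad \Delta_h=x^{-1}B(D). \tag{3.3}$$

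### 3.2. An operator on $S^9$

We recall the ambient construction of the CR invariant operator of order six [13, 14]. On $\mathbb C\times\mathbb C^5$, with coordinates $(Z_0,Z)$, let $\Box=\partial_0\partial_{\bar0}-\Delta_Z$ and $Q=|Z_0|^2-|Z|^2$. Extend $\psi\in C^\infty(S^9)$ smoothly to $\mathbb C^5$, and set
$$P\psi=\Box^3\big(|Z_0|^{-2}\psi(Z/Z_0)\big)\Big|_{Z_0=1,\ |Z|=1}.$$
If $g$ is homogeneous of degree $n$, then $\Box(Qg)=Q\Box g+(n+6)g$. For $n=-4$ this gives $\Box^3(Qg)=Q\Box^3g$, so $P\psi$ does not depend on the extension. Using harmonic extensions, we see that $P$ acts on spherical harmonics of bidegree $(j,k)$ by the factor
$$(j+1)(j+2)(j+3)(k+1)(k+2)(k+3). \tag{3.4}$$
In particular, $P$ is a bijection of $C^\infty(S^9)$ that commutes with $U(5)$.

Let $N=\mathbb C^2\times S^5$, with points $(Y,\sigma)$. It projects to $M$ by $x=|Y|^2$. The map
$$(Y,\sigma)\mapsto(\zeta,w)=R^{-1/2}(\sigma,Y)\in\mathbb C^3\times\mathbb C^2$$
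identifies $N$ with $S^9\setminus\{\zeta=0\}$. We identify smooth functions on $M$ with smooth functions on $N$ that are radial in $Y$. They are also the functions of $\zeta$ on $0<|\zeta|\le1$.

### 3.3. Identification of the linearization

Define $L_0v=x^2E'(K_0)(xv)$.

**Proposition 3.1.** *For every $v\in C^\infty(M)$, we have $L_0v=-R^{-4}P(Rv)$.*

*Proof.* Both sides are differential operators, so it suffices to take $v=R^a\eta$. Write $F_n=F(a+n)$, and similarly $G_n$ and $B_n$. We show that both sides equal
$$\big(F_1F_0F_{-1}-3F_0F_{-1}G_0R^{-1}+3F_{-1}G_0G_{-1}R^{-2}-G_0G_{-1}G_{-2}R^{-3}\big)v. \tag{3.5}$$

*Step 1.* We have $Rv=|\zeta|^{2b}\eta$ with $b=-a-1$. Extend it independently of $w$. The function to which $\Box^3$ is applied is then $Z_0^{-1-b-m}\bar Z_0^{-1-b+m}|\zeta|^{2b}\eta$. Successive applications of $\partial_0\partial_{\bar 0}$ give the factors $G(b+1),G(b+2),G(b+3)$, which equal $G_0,G_{-1},G_{-2}$. Successive applications of $\Delta_\zeta$ give $F(b),F(b-1),F(b-2)$, each with a factor $|\zeta|^{-2}=R$. These equal $F_{-1},F_0,F_1$, since $F(t)=F(-t-2)$. By the binomial formula, $-R^{-4}P(Rv)$ equals (3.5).

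*Step 2.* Apply Lemma 2.1 to $\varrho=\varrho_0+\epsilon\,xv/\varrho_0$, and differentiate at $\epsilon=0$. Since $E(K_0)=0$, this shows that the coefficients of $L_0$ are smooth up to $x=0$. By (3.2)–(3.3), $L_0v/v$ is a rational function of $R$. It is bounded at infinity, has a pole of order at most three at $R=0$, and has no other pole, since $R=1$ has just been excluded. Thus
$$L_0v/v=c_0+c_1R^{-1}+c_2R^{-2}+c_3R^{-3}.$$

*Step 3.* Expand (3.2) at $R=0$, using $\phi=(R^{a+1}-R^a)\eta$ and $\Delta=R^{-1}G(D)-B(D)+\cdots$. We obtain $c_3=-G_0G_{-1}G_{-2}$ and
$$c_2=G_0G_{-1}\big(2G_{-2}+G_1-6+B_0+B_{-1}+B_{-2}\big)=3G_0G_{-1}F_{-1}.$$

*Step 4.* Expand at $R=\infty$, using $\Delta=R^{-1}F(D)+R^{-2}B(D)+\cdots$. We obtain $c_0=F_1F_0F_{-1}$ and
$$
\begin{aligned}
c_1={}&-2F_1F_0F_{-1}+B_1F_{-1}F_{-2}+F_1B_0F_{-2}+F_1F_0B_{-1}-F_0F_{-1}F_{-2}\\
&+4G_0F_1-2F_{-2}(B_1-G_1)+4B_1-8G_1 .
\end{aligned}
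$$
Substitute $B_n=F_0-G_0+2n$ and $G_1=G_0+2a+1$, and use
$$F_1=F_0+2a+3,\qquad F_{-1}=F_0-2a-1,\qquad F_{-2}=F_0-4a.$$
The coefficient of $G_0$ in $c_1$ is
$$-(F_1+F_{-1}-4)F_{-2}-F_1(F_0-4)-12=-3F_0F_{-1}.$$
The remaining terms add up to
$$F_0F_1(F_0+F_{-2}-2F_{-1}-2)+2F_{-2}(F_{-1}-F_0+2a-1)+4F_{-2}=0 .$$
This proves (3.5). ∎

**Lemma 3.2.** *If $W$ is holomorphic near the closed unit ball, then $E'(K_0)\big(W(\zeta)\big)=0$.*

*Proof.* We may assume that $W$ is homogeneous of degree $k\ge1$. For $\phi=W(\zeta)$, (3.3) gives
$$\Delta_r(x^{-n}\phi)=\Big(\frac{n(n+1)}{x^{n+2}}+\frac{n(n+k)}{x^{n+1}}\Big)\phi,\qquad \Delta_h(x^{-n}\phi)=-\Big(\frac{2n}{x^{n+2}}+\frac{2(n+k)}{x^{n+1}}\Big)\phi .$$
After division by $-2k\phi$, the four terms of (3.2) are
$$-\frac{2(k+1)}{x^4},\qquad \frac8{x^5}+\frac{4(k+1)}{x^4},\qquad -\frac{12}{x^5}-\frac{2(k+3)}{x^4},\qquad \frac4{x^5}+\frac4{x^4}.$$
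Their sum is zero. ∎

## 4. Reformulation of the Free Boundary Problem

### 4.1. Function spaces

Give $\mathbb C^2$ a rotationally symmetric metric that is Euclidean for $x\le1$ and equals $(d\log R)^2+g_{S^3}$ for large $x$. Give $N$ the product with the round metric of $S^5$, and let $\Delta_N$ be its Laplacian. We denote by $H^k$ and $C^k$ the spaces of real functions, radial in $Y$, whose derivatives up to order $k$ on $N$ are square integrable or bounded, respectively. Their intersections over $k$ are $H^\infty$ and $C_b^\infty$. Set
$$\mathcal Y=R^{-5/4}H^\infty,\qquad \|g\|_k=\|R^{5/4}g\|_{H^k},\qquad \mathcal X=\mathbb RR^{-1}\oplus\mathcal Y .$$
We write the elements of $\mathcal X$ as $v=cR^{-1}+\hat v$, with norms $|c|+\|\hat v\|_k$. Let $\mathcal Y^k$ be the completion of $\mathcal Y$ in $\|\cdot\|_k$, and let $\mathcal O$ be the Banach space of bounded holomorphic functions on $\{|z|<r_0\}$.

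We use the terminology of Hamilton [15]. The spaces $\mathcal X$, $\mathcal Y$ and $\mathcal O$ are tame; for $H^\infty$ this follows from the dyadic spectral decomposition of $\Delta_N$. We need the following form of the Nash–Moser theorem [15, Theorems III.1.1.1 and II.3.1.1].

*Let a smooth tame map be defined on an open subset of a tame space, with values in a tame space. Suppose its derivative is bijective at every point, and the family of inverses is continuous and tame. Then the map is locally invertible, and its local inverses are smooth and tame.*

The letter $V$ runs over a basis of the vector fields generating the action of $U(3)$ on $S^5$. These fields span $TS^5$ and commute with $\Delta_N$ and $L_0$. A *cylindrical operator* is a polynomial in $D$ and the fields $V$ with coefficients in $C_b^\infty$.

### 4.2. The hodograph transform

Fix $\chi\in C_c^\infty(\{|z|<r_0\})$ with $\chi=1$ near the closed unit ball. For small $(u,W)\in\mathcal X\times\mathcal O$, the map
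$$\Phi(z)=e^{-u(z)/2}z$$
is a diffeomorphism of $M$ onto the complement of a strictly convex domain $\Omega$. On this complement define
$$K=K_0\circ\Phi^{-1}+\chi\operatorname{Re}W. \tag{4.1}$$
Then (1.3) holds with $\varrho=\varrho_0\circ\Phi^{-1}$. Set
$$\mathcal P(u,W)=x^2\,E(K)\circ\Phi .$$

**Lemma 4.1.** *For $(u,W)$ near $(0,0)$, the function $K$ satisfies (1.4), $\omega>0$ outside $\overline\Omega$, and $x^2s\circ\Phi$ is uniformly close to $2$. Near $(0,0)$, the map $\mathcal P$ is smooth and tame with values in $\mathcal Y$, and $\mathcal P(0,0)=0$.*

*Proof.* The derivatives of $\varrho$, evaluated at $\Phi(z)$, are smooth functions of $z$ and of the derivatives of $u$. By Lemma 2.1, near $x=0$ the map $\mathcal P$ is therefore a nonlinear differential operator of order six on $M$, smooth up to the boundary. By Lemma A.1(a), $\partial_x$ is tame for the norms on $N$.

On compact subsets of $\{x>0\}$, $\mathcal P$ is a smooth function of the derivatives of $u$ and of $(\chi\operatorname{Re}W)\circ\Phi$. Nonlinear differential operators and compositions are smooth and tame [15, II.2.2]. Positivity on bounded sets follows from (2.1), Lemma 2.1 and continuity.

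For large $x$, put $\kappa=K-|z|^2=-\log|z|^2+\psi$. Then
$$\psi\circ\Phi=R(1-e^{-u})-u-1\in\mathbb R+R^{-1/4}H^\infty, \tag{4.2}$$
which gives (1.4). The field $\partial/\partial z^j$ pulls back to $R^{-1/2}$ times a cylindrical vector field, whose coefficients are smooth functions of $(\sigma,u,Du,Vu)$. Hence $R^{j/2}(\partial^j\kappa)\circ\Phi\in C_b^\infty$ for $j\ge1$, and these quantities are smooth tame functions of $u$. The functions $K_{j\bar k}\circ\Phi$ and $x^2s\circ\Phi$ are smooth functions of them and of $R^{-1}$, so they are uniformly close to their vacuum values.

By scaling,
$$E(K)=\Delta_z^3\kappa+\mathcal N(\kappa), \tag{4.3}$$
where $\mathcal N$ is a finite sum of terms $\Gamma(\partial\bar\partial\kappa)\,\partial^{j_1}\kappa\cdots\partial^{j_n}\kappa$. Here $\Gamma$ is smooth, $n\ge2$, $j_i\ge2$ and $\sum(j_i-2)=4$. Thus $\sum j_i\ge8$, and $x^2\mathcal N(\kappa)\circ\Phi\in R^{-2}C_b^\infty\subset\mathcal Y$. Since $\Delta_z^3\log|z|^2=0$, (4.2) gives $x^2(\Delta_z^3\kappa)\circ\Phi\in\mathcal Y$. These expressions are smooth and tame by the usual product and composition estimates. ∎

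Thus every small solution of $\mathcal P(u,W)=0$ solves Problem 2.

## 5. Structure of the Linearized Operator

Let $L=\partial_u\mathcal P(u,W)$. For a fixed function $\psi$, varying $u$ by $v$ changes $\psi\circ\Phi$ by $-v(1-Du)^{-1}D(\psi\circ\Phi)$. Since $DK_0=x$, we obtain
$$Lv=x^2\big(E'(K)\phi\big)\circ\Phi-\frac{x^2D(x^{-2}\mathcal P)}{1-Du}\,v,\qquad \phi\circ\Phi=\frac{xv}{1-Du}. \tag{5.1}$$
In particular, $L=L_0$ at $(0,0)$. By the proof of Lemma 4.1, $L$ has order six, and its coefficients are smooth up to $x=0$ and depend smoothly and tamely on $(u,W)$.

Let $X_1,\dots,X_4$ be a local frame of $\ker\vartheta_0$ on $S^5$. For $i\in\mathbb Z$, we say that
$$x^i\partial_x^jT^lX^\gamma\quad\text{has weight}\quad 2j+2l+|\gamma|-2i . \tag{5.2}$$
An operator has *weight at most $w$* if, locally near $x=0$, it is a sum of such monomials of weight at most $w$, with coefficients smooth up to $x=0$. Every smooth vector field has weight at most $2$. Hence commutators do not increase the weight, and weights add under composition. The ordered products $\partial_x^jT^lX^\gamma$ are independent over functions. So if the coefficients of the operator are smooth, only monomials with $i\ge0$ are needed.

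**Definition 5.1.** A differential operator on $M$ is *admissible* if it has smooth coefficients, order at most $6$ and weight at most $6$, and is cylindrical for $x\ge1$.

Using a partition of unity, we fix admissible operators $A_1,\dots,A_J$ such that every admissible operator is $\sum a_iA_i$ with $a_i\in C_b^\infty$. The $a_i$ can be read off linearly from the coefficients by dividing by powers of $x$. This operation is tame by Lemma A.1(a). The admissible operators are preserved by $U(3)$ and by commutation with the fields $V$.

**Proposition 5.2.** *For $(u,W)$ near $(0,0)$ there is a diffeomorphism $\Psi$ of $M$ that preserves $x$ and is the identity for $x\ge1$, such that*
$$\hat L:=\Psi^*L(\Psi^*)^{-1}=L_0+R^{-1}\sum a_iA_i . \tag{5.3}$$
*Both $\Psi$ and $a=(a_i)\in (C_b^\infty)^J$ are smooth tame functions of $(u,W)$, and $a=0$ at $(0,0)$. The operator $L_0$ is admissible. Moreover, there is a function $b$ on $S^5$ such that, for all integers $n\ge0$,*
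$$\hat L(x^n)=x^{n-3}\big(b\,I(n)+O(x)\big),\qquad I(n)=(n+1)n^2(n-1)^2(n-2). \tag{5.4}$$

*Proof. Step 1. The contact structure.* Let $\vartheta_u$ be the pull-back of $d^c\varrho$ to $S^5$ under $\Phi$. It is close to $\vartheta_0$, so the forms $\vartheta^r=\vartheta_0+r(\vartheta_u-\vartheta_0)$, $0\le r\le1$, are contact forms. As in the proof of Gray's theorem, define $\xi_r\in\ker\vartheta^r$ by requiring $\vartheta_u-\vartheta_0+\iota_{\xi_r}d\vartheta^r$ to vanish on $\ker\vartheta^r$. Its flow $\Psi_r$ carries $\ker\vartheta_0$ to $\ker\vartheta^r$.

The field $\xi_r$ is a nonlinear differential operator in $u$. Its flow is smooth and tame by differentiation of the flow equation, interpolation and Gronwall's inequality; compare [15, III.2.4]. Set $\Psi(x,\sigma)=(x,\Psi_{r(x)}(\sigma))$, where $r(x)$ is a cutoff equal to $1$ near $x=0$ and to $0$ for $x\ge1$.

In Steps 2 and 3 we pull everything back by $\Phi\circ\Psi$. Then $\varrho=\varrho_0(x)$, and the complex tangent bundle of the boundary is $\ker\vartheta_0$.

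*Step 2. The weight.* Near a boundary point choose a frame $Z_0,Z_1,Z_2$ of $T^{1,0}$ such that $Z_0\varrho=1$, $Z_1\varrho=Z_2\varrho=0$, and $Z_1,Z_2$ are orthonormal for the Levi form. The fields $Z_1,Z_2$ are smooth combinations of the $X_i$ and $xT$. Thus $Z_j$ has weight at most $w_j$, where $w_0=2$ and $w_1=w_2=1$. Consequently the operator
$$\phi\mapsto\phi_{j\bar k}=Z_j\bar Z_k\phi-[Z_j,\bar Z_k]^{0,1}\phi$$
has weight at most $w_j+w_k$.

For $p,q\in\{1,2\}$, (2.1) gives $K_{0\bar0}=1+O(\varrho)$, $K_{0\bar p}=O(\varrho)$ and $K_{p\bar q}=\varrho\delta_{pq}$. Hence $K^{0\bar0}$, $K^{0\bar p}$ and $\varrho K^{p\bar q}$ are smooth, and $K^{j\bar k}$ has weight at most $4-w_j-w_k$. By Lemma 2.1, the functions $f_{j\bar k}$, $s$ and $s_{j\bar k}$ have weights at most $w_j+w_k$, $4$ and $4+w_j+w_k$.

It follows that $\Delta$ has weight at most $4$, and that every term of (3.1) has weight at most $12$. The first term of (5.1) therefore has weight at most $6$. The second has weight at most $2$.

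*Step 3. The leading normal part.* In the frame $Z_0,\varrho^{-1/2}Z_1,\varrho^{-1/2}Z_2$, the metric is the identity up to $O(\varrho^{1/2})$. For smooth $\psi$, we have in this frame
$$
\begin{gathered}
(\varrho^n\psi)''=\varrho^{n-2}\big(\psi\operatorname{diag}(n(n-1),n,n)+O(\varrho^{1/2})\big),\\
f''=\varrho^{-2}\big(\operatorname{diag}(-2,2,2)+O(\varrho^{1/2})\big).
\end{gathered}
$$
Also $s=\varrho^{-2}(2+\varrho\hat s)$, and each trace in (3.1) is an integer power of $\varrho$ times a smooth function. Hence $E'(K)(\varrho^n\psi)=\varrho^{n-6}(J(n)\psi+O(\varrho))$, with a polynomial $J$ independent of $K$. From (3.2),
$$
\begin{aligned}
J(n)&=n(n-3)\Big[(n+1)(n-2)\big((n-1)(n-4)+4\big)+2(n-3)(n-4)-4\Big]\\
&=n(n-1)^2(n-2)^2(n-3).
\end{aligned}
$$
Thus $J(n+1)=I(n)$, and (5.4) follows from (5.1).

*Step 4. Infinity.* By (4.3), $E'(K)-\Delta_z^3$ is a sum of terms $O(|z|^{j-8})\partial^j$. The functions $u$, $Du$, $Vu$ and $\mathcal P$ belong to $R^{-1}C_b^\infty$. Hence, for $x\ge 1$, $L$ differs from $v\mapsto R^2\Delta_z^3(Rv)$ by $R^{-1}$ times a cylindrical operator, with coefficients smooth and tame in $(u,W)$. The same holds for $L_0$. Together with Step 2, this shows that $L_0$ and $R(\hat L-L_0)$ are admissible, which is (5.3). ∎

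## 6. Inversion of the Linearized Operator

### 6.1. The vacuum

A vector field on $S^9$ is *horizontal* if it is tangent to the standard contact distribution. Let $\Delta_b\ge0$ be the sub-Laplacian. The maximal subelliptic estimate [9, 22] bounds the $L^2$ norm of any product of at most six horizontal fields applied to $\psi$ by $C\|(1+\Delta_b)^3\psi\|_{L^2}$. On harmonics of bidegree $(j,k)$, $\Delta_b$ acts by a fixed multiple of $jk+2j+2k$. Comparing with (3.4), we obtain, for horizontal fields $U_i$,
$$\|U_1\cdots U_n\psi\|_{L^2(S^9)}\le C\|P\psi\|_{L^2(S^9)},\qquad 0\le n\le6. \tag{6.1}$$

**Proposition 6.1.** *The map $L_0:\mathcal X\to\mathcal Y$ is bijective. For every admissible $A$ and every $v=cR^{-1}+\hat v\in\mathcal X$,*
$$|c|+\|A\hat v\|_0\le C_A\|L_0v\|_0 . \tag{6.2}$$

*Proof.* Put $\psi=Rv\in\mathbb R+|\zeta|^{1/2}H^\infty$. By Proposition 3.1, the equation $L_0v=g$ becomes
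$$P\psi=\tilde g:=-R^4g\in|\zeta|^{-11/2}H^\infty.$$
On functions of $\zeta$, the operator $P$ has polynomial coefficients. It is elliptic in $|\zeta|<1$ by Proposition 3.1 and its form at $\zeta=0$. Indeed, by Step 1 of that proof, $|\zeta|^6(P+\Delta_\zeta^3)$ is $|\zeta|^2$ times a cylindrical operator.

*Step 1. Injectivity.* For $k\ge1$ we have $\partial_\zeta^k\psi=O(|\zeta|^{1/2-k})$. Thus $\psi\in W^{6,1}$ near the origin of $\mathbb R^6$. If $g=0$, then $P\psi=0$ across $\zeta=0$ in the sense of distributions. By elliptic regularity $\psi$ is smooth on $S^9$, and (3.4) gives $\psi=0$.

*Step 2. Solution near $\zeta=0$.* The operator $|\zeta|^6\Delta_\zeta^3$ is elliptic and translation invariant on the cylinder $\mathbb R\times S^5$, and its indicial roots are integers. Hence
$$\Delta_\zeta^3:\ |\zeta|^{1/2}H^6(\mathbb R\times S^5)\to|\zeta|^{-11/2}L^2(\mathbb R\times S^5)$$
is an isomorphism [20]. If we cut off $P+\Delta_\zeta^3$ to a sufficiently small ball, its norm between these spaces is small. A Neumann series therefore solves $P\psi=\tilde g$ near $\zeta=0$.

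After multiplying by a cutoff, we have $\psi_1$ supported in $|\zeta|\le\frac12$ such that $\tilde g_2=\tilde g-P\psi_1$ vanishes in a fixed neighbourhood of $\zeta=0$, and
$$\big\||\zeta|^{-1/2}\psi_1\big\|_{H^6}+\|\tilde g_2\|_{L^2(S^9)}\le C\|g\|_0 .$$
Interior estimates on the cylinder give $\psi_1\in|\zeta|^{1/2}H^\infty$.

*Step 3. Conclusion.* The function $\psi_2=P^{-1}\tilde g_2$ is smooth on $S^9$ and radial in $w$. Near $\zeta=0$ it solves $P\psi_2=0$, so all its derivatives there are bounded by multiples of $\|g\|_0$. In particular, $\psi_2-\psi_2|_{\zeta=0}\in|\zeta|^{1/2}H^\infty$. Thus $v=R^{-1}(\psi_1+\psi_2)\in\mathcal X$ solves $L_0v=g$.

Near infinity, (6.2) follows from the bounds just obtained. Near $x=0$ it follows from (6.1) and Lemma A.1(c). In the remaining compact region it is the interior elliptic estimate. ∎

### 6.2. Tame estimates

**Proposition 6.2.** *There are $r\in\mathbb N$ and $\delta>0$ with the following property. If $\hat L$ satisfies (5.3)–(5.4) and $\|a\|_{C^r}<\delta$, then $\hat L:\mathcal X\to\mathcal Y$ is bijective. The solution of $\hat Lv=g$ satisfies*
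$$|c|+\|\hat v\|_k\le C_k\big(\|g\|_{k+r}+\|a\|_{C^{k+r}}\|g\|_r\big),\qquad k\ge0 . \tag{6.3}$$

*Proof. Step 1. Solution at the lowest level.* By (6.2), the operators $S_i=R^{-1}A_iL_0^{-1}$ extend boundedly to $\mathcal Y^0$. Here we use that $R^{-1}A_i(R^{-1})\in R^{-2}C_b^\infty\subset\mathcal Y$. With $q=L_0v$, the equation becomes
$$q+\sum a_iS_iq=g . \tag{6.4}$$
For small $\|a\|_{C^0}$ it has a unique solution $q\in\mathcal Y^0$, and $\|q\|_0\le2\|g\|_0$. In particular, $\hat L$ is injective. Define $v=cR^{-1}+\hat v=L_0^{-1}q$ by continuous extension. Then $|c|\le C\|g\|_0$, and it remains to estimate $\hat v$.

*Step 2. Tangential derivatives.* Set $|q|_k=\sum_{|\gamma|\le k}\|V^\gamma q\|_0$. Conjugating $\sum a_iS_i$ by $U\in U(3)$ gives an operator of the same form, whose coefficients depend smoothly on $U$ in $C^0$. Hence $U\mapsto q\circ U$ is smooth with values in $\mathcal Y^0$, and all $|q|_k$ are finite.

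Since $V$ commutes with $L_0$, each $[V,S_i]$ is a combination of the $S_j$ with fixed coefficients in $C_b^\infty$. Differentiating (6.4) gives
$$|q|_k\le C_k\Big(\|g\|_k+\sum_{j<k}\|a\|_{C^{k-j}}|q|_j\Big).$$
By induction, interpolation and (6.2),
$$|\hat v|_k\le C_k|q|_k\le C_k\big(\|g\|_k+\|a\|_{C^k}\|g\|_0\big). \tag{6.5}$$

The operator $\Delta_N^3$ is a sum of terms $AV^\gamma$ with $A$ admissible and $|\gamma|\le6$. So (6.2) gives $\|\hat v\|_6\le C|q|_6$ when $q\in\mathcal Y$. We can approximate our $q$ in all the norms $|\cdot|_k$ by elements of $\mathcal Y$, by applying the heat semigroup of $N$ to $R^{5/4}q$. Therefore $V^\gamma\hat v\in\mathcal Y^6$ for every $\gamma$.

*Step 3. Separation of the normal derivatives.* Let $e$ be the quotient of the coefficients of $\partial_x^6$ in $\hat L$ and in $\Delta_N^3$. The coefficient in $L_0$ is $x^3R^3$. Hence $e\in C_b^\infty$, and $e$ has a positive lower bound when $\delta$ is small. We claim that
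$$\hat L=e\,\Delta_N^3+\sum_VQ_VV+Q_0 . \tag{6.6}$$
Here each $Q$ is a finite sum of fixed operators, bounded from $\mathcal Y^{k+5}$ to $\mathcal Y^k$ for all $k$, multiplied on the left by coefficients. The $C^k$ norms of these coefficients and of $e$ are at most $C_k(1+\|a\|_{C^{k+d}})$, with $d$ fixed.

Away from $x=0$ the claim follows from the choice of $e$. Near $x=0$, both $\hat L$ and $\Delta_N^3$ are combinations of monomials (5.2) with $i\ge0$ and
$$\max(j,2j-2i)+l+|\gamma|\le6.$$
By Lemma A.1(b), those with $l+|\gamma|\ge1$ have the form $\sum Q_VV$.

The other monomials are determined by the action on powers of $x$. We have $\Delta_N^3x^n=64I(n)x^{n-3}$. Comparing with (5.4), we find that $e=b/64$ at $x=0$, and that the monomials with $j-i=3$ cancel in $\hat L-e\Delta_N^3$. The monomials with $j=6$ cancel by the choice of $e$. What remains is a combination of $x^i\partial_x^j$ with $j\le5$ and $j-i\le2$. By Lemma A.1(b), it belongs to $Q_0$. The bounds on the coefficients follow from Lemma A.1(a).

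*Step 4. All derivatives.* Put $\hat g=g-c\hat L(R^{-1})\in\mathcal Y$. By (6.6),
$$\Delta_N^3\hat v=e^{-1}\Big(\hat g-\sum_VQ_VV\hat v-Q_0\hat v\Big). \tag{6.7}$$
Suppose that $\hat v$ and all its $V$-derivatives lie in $\mathcal Y^{k+5}$. Then the right-hand side and all its $V$-derivatives lie in $\mathcal Y^k$. Elliptic regularity on $N$ puts $\hat v$ and its $V$-derivatives in $\mathcal Y^{k+6}$. Starting from Step 2, we conclude that $\hat v\in\mathcal Y$.

Write $n_k=\|\hat v\|_{k+5}+\sum_V\|V\hat v\|_{k+5}$. The elliptic estimate and the product estimate, applied to (6.7), give
$$\|\hat v\|_{k+6}\le C_k\Big(\|g\|_k+n_k+(1+\|a\|_{C^{k+d}})(\|g\|_0+n_0)\Big).$$
The operator $\Delta_N$ commutes with the Casimir operator of $U(3)$. The spectral theorem and Young's inequality therefore give
$$n_k\le\epsilon\|\hat v\|_{k+6}+C_{k,\epsilon}|\hat v|_{k+6}\qquad\text{for every }\epsilon>0.$$
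Take $r=d+6$. For $k=0$, these inequalities and (6.5) give $\|\hat v\|_6\le C\|g\|_6$, and so $n_0\le C\|g\|_6$. For general $k$ they then give (6.3). ∎

## 7. Proof of Main Theorem

*Step 1. Existence.* By Propositions 5.2 and 6.2, $L$ is bijective for all $(u,W)$ in a neighbourhood of $(0,0)$. Its inverse $(\Psi^*)^{-1}\hat L^{-1}\Psi^*$ is tame, because composition and inversion of diffeomorphisms are tame [15, II.2.3]. It is continuous by (6.3) and the identity $\hat L_1^{-1}-\hat L_2^{-1}=\hat L_1^{-1}(\hat L_2-\hat L_1)\hat L_2^{-1}$.

Apply the Nash–Moser theorem to $(u,W)\mapsto(\mathcal P(u,W),W)$. For $\|W\|<\varepsilon$ we obtain a smooth map $W\mapsto u_W\in\mathcal X$ with $u_0=0$ and $\mathcal P(u_W,W)=0$. The solution $u_W$ is unique in a neighbourhood of $0$ in $\mathcal X$. By Lemma 4.1, formula (4.1) solves Problem 2.

*Step 2. Proof of (ii).* By (4.2), there is a constant $c$ such that $\psi=K_W-|z|^2+\log|z|^2-c$ satisfies $\partial^k\psi=O(|z|^{-1/2-k})$. Subtract (4.3) for $K_0$ from (4.3) for $K_W$. This gives $\Delta_z^3\psi=O(|z|^{-17/2})$, with the corresponding bounds for derivatives. By the Kelvin transform,
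$$\Delta_\zeta^3\psi=|z|^{12}\Delta_z^3\psi=O(|\zeta|^{-7/2}).$$
This equation holds across $\zeta=0$, as in the proof of Proposition 6.1, and its right-hand side is locally in $L^{5/3}$. Hence $\psi\in W^{6,5/3}\subset C^2$ near $\zeta=0$. Thus $\psi=2\operatorname{Re}(\bar a\cdot\zeta)+O(|\zeta|^2)$ for some $a\in\mathbb C^3$. Interior estimates on dyadic annuli bound the derivatives of the remainder. Since
$$\log|z-a|^2=\log|z|^2-2\operatorname{Re}(\bar a\cdot\zeta)+O(|\zeta|^2),$$
the expansion in (ii) follows.

In the coordinates $z-a$, the quantities $K_{j\bar k}$ and $f$ differ from their vacuum values by $O(|z|^{-4})$, and $s$ differs by $O(|z|^{-6})$. Thus $y^2=x+O(1)$. Substitution in (1.1) gives the statement on the fields.

*Step 3. Proof of (i).* By Lemma 2.2, the fields and the Killing spinors are smooth on $\mathbb R\times N=\mathbb R\times\mathbb R^4\times S^5$. Where $y>0$,
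$$\mathbf g^{-1}(dt,dt)=-y^{-2}+\tfrac14y^2|d^cf|_h^2 .$$
For the vacuum, $R\,\mathbf g^{-1}(dt,dt)=-1$. For small $W$, this function on $N$ is uniformly close to $-1$. Near $Y=0$ this follows from (2.2), on compact sets from continuity, and near infinity from Lemma 4.1 and $d^cf=O(|z|^{-3})$. So $dt$ is timelike, and there are no closed causal curves.

Where $y>0$ the field $\partial_t$ is timelike. Hence a radial ray in the base, traversed slowly enough in either time direction, is a timelike curve. For large $|z|$ we may take $dt=\pm2|z|^{-2}d|z|$, so the curve reaches infinity at finite $t$. From a point with $y=0$ we first move in a timelike direction that is not tangent to $\{Y=0\}$. Thus there is no horizon.

*Step 4. Proof of (iii).* Let $v$ be the derivative of $W\mapsto u_W$ at $0$ in the direction $W$. By (4.1) and (5.1), it is the solution in $\mathcal X$ of
$$E'(K_0)(xv+\chi\operatorname{Re}W)=0.$$
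By Lemma 3.2 and the injectivity of $L_0$,
$$xv+\chi\operatorname{Re}W(z)=\operatorname{Re}W(\zeta).$$
The left-hand side is the variation of $K$. Differentiating in $R$ at $R=1$ gives $v=-\operatorname{Re}(\sigma\cdot\partial W)$ there. Since $\partial\Omega_W$ is given by $|z|^2=e^{-u_W(\sigma)}$, (iii) follows from Taylor's formula.

*Step 5. Proof of (iv).* A holomorphic isometry between the two exterior domains extends holomorphically to $\mathbb C^3$ by Hartogs' theorem. It preserves the end at infinity, where both metrics are asymptotically Euclidean. Its derivative is therefore bounded, so it has the form $z\mapsto Uz+b$, and $U$ is unitary.

The function $K_{\widetilde W}(Uz+b)-K_W(z)-2\operatorname{Re}(\bar b\cdot Uz)$ is pluriharmonic and bounded on a simply connected exterior domain. By the theorems of Hartogs and Liouville it is constant. Restricting it to $\partial\Omega_W$ and using (1.3), we find that
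$$\operatorname{Re}\big(\widetilde W(Uz+b)-W(z)-2\bar b\cdot Uz\big)$$
is constant on $\partial\Omega_W$, and hence in $\Omega_W$. This completes the proof. ∎

**Remark 7.1.** By Step 4, the first-order displacement of the droplet in Problem 2 is always the boundary value of a pluriharmonic function. For example, the displacement $|z_1|^2-|z_2|^2$ does not occur. So, in contrast with [19], the shape of the droplet is not a free datum of the linearized problem. Restrictions on quarter-BPS droplets were found in [21].

## Appendix. Estimates for Radial Functions

All functions below are radial in $Y\in\mathbb C^2$, and $x=|Y|^2$. The norm $\|\cdot\|$ is that of $L^2(x\,dx\,d\sigma)$, which is a multiple of the $L^2$ norm on $N$ over $\{x<1\}$.

**Lemma A.1.** *(a) On $\{x\le1\}$, the operator $\partial_x$ is bounded from $C^{k+2}$ to $C^k$. So is division by $x$, on functions that vanish at $x=0$.*

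*(b) Let $v$ be supported in $\{x<1\}$, let $i\ge0$, and put $d=\max(j,2j-2i)$. Then $\|x^i\partial_x^jv\|_{H^k}\le C\|v\|_{H^{k+d}}$.*

*(c) Let $v$ be supported in $\{x<1\}$ and let $A$ be admissible. Then $\|Av\|$ is bounded by a finite sum of terms $C\|U_1\cdots U_nv\|$, with $n\le6$ and horizontal fields $U_i$ on $S^9$.*

*Proof.* (a) Since $\Delta_Yv=4(xv_{xx}+2v_x)$, we have
$$v_x(x)=\frac14\int_0^1t\,(\Delta_Yv)(tx)\,dt,\qquad \frac{v(x)-v(0)}x=\int_0^1v_x(tx)\,dt .$$
The dilations $Y\mapsto\sqrt t\,Y$, $t\le1$, are uniformly bounded on $C^k$.

For (b) and (c) we may assume that $v$ is smooth. We use Hardy's inequality
$$\|x^\beta v\|\le(\beta+1)^{-1}\|x^{\beta+1}\partial_xv\|,\qquad\beta\ge0 . \tag{A.1}$$

(b) We claim that $\|v\|_{H^k}$ is equivalent to the sum of the norms $\|x^\beta\partial_x^jV^\gamma v\|$, taken over $\beta\in\{0,\frac12,1,\dots,k\}$ and $j,\gamma$ with
$$j+|\gamma|\le k,\qquad 2j-2\beta+|\gamma|\le k .$$
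A $Y$-derivative of $v$ of order $n$ is bounded by $C\sum_{n/2\le j\le n}x^{j-n/2}|\partial_x^jv|$. This gives one inequality.

Conversely, let $n=k-|\gamma|$. Since $\partial_{Y_1}^nv=\bar Y_1^n\partial_x^nv$, averaging over $S^3$ shows that $\|v\|_{H^k}$ controls $\|x^{n/2}\partial_x^nV^\gamma v\|$. Applying (A.1) $n-j$ times, and using $\beta+n-j\ge n/2$, gives the other inequality. Assertion (b) follows from the claim and Leibniz's rule.

(c) In the coordinates $(Y,\sigma)$, the contact distribution of $S^9$ is the kernel of $\vartheta_0+\operatorname{Im}(\bar Y\cdot dY)$. So the fields $X_i$ and the real and imaginary parts of $\mathsf U_j=\partial_{Y_j}+\frac i2\bar Y_jT$ are horizontal. On radial functions,
$$\bar{\mathsf U}_2^{\,q}\,\mathsf U_1^{\,p}=\bar Y_1^pY_2^q\big(\partial_x-\tfrac i2T\big)^q\big(\partial_x+\tfrac i2T\big)^p .$$
We average over $S^3$ and take linear combinations with $p+q$ fixed. It follows that the norms in (c) control
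$$\|x^{(j+l)/2}\partial_x^jT^lX^\gamma v\|\qquad\text{whenever } j+l+|\gamma|\le6 . \tag{A.2}$$

Now take a monomial (5.2) with $i\ge0$, of order and weight at most $6$. Put $n=6-j-l-|\gamma|\ge0$. By (A.1),
$$\|x^i\partial_x^jT^lX^\gamma v\|\le C\|x^{i+n}\partial_x^{j+n}T^lX^\gamma v\| .$$
The condition on the weight says exactly that $2(i+n)\ge j+n+l$. Hence the right-hand side is bounded by a term of the form (A.2). ∎
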